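# GLOBALLY REGULAR AND BLACK HOLE SOLUTIONS WITH ARBITRARY NODE STRUCTURE IN SU(N) EINSTEIN-YANG-MILLS THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** SU(N) Einstein-Yang-Mills theory has static, spherically symmetric, purely magnetic solutions whose $N-1$ gauge field functions are labelled by node numbers $(n_1,\dots,n_{N-1})$. We prove that every node structure occurs, for every $N$, both for globally regular solutions and for black holes of any horizon radius. In each sector of magnetic charge $P$, every node structure occurs for every horizon radius $x_{\rm H}\ge P$, including the extremal value. The result holds for the principal ansatz of every compact semisimple gauge group. We also prove that when some node numbers tend to infinity, the solutions converge along subsequences to charged black holes, and we determine the charge and horizon radius of the limit.

## I. Introduction

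SU(2) Einstein-Yang-Mills (EYM) theory has globally regular solutions [1] and black hole solutions [2], labelled by the node number of one gauge field function. Their existence for every node number and horizon radius was proved by Smoller, Wasserman, Yau and McLeod [3] and by Breitenlohner, Forgács and Maison [4]. With growing node number they approach a charged solution [4].

For SU(N), the $N$-dimensional embedding of $su(2)$ leads to $N-1$ gauge field functions [5]. Neutral SU(3) solutions [6] and charged SU(N) black holes [7] were found numerically. Kleihaus, Kunz, Sood and Wirschins [8] arranged the SU(4) solutions in sequences according to their node structure $(n_1,n_2,n_3)$. They computed the first members of several sequences and identified charged limiting solutions. Their classification presumes that all node structures occur.

Only parts of this picture have been proved. Mavromatos and Winstanley [9] obtained SU(N) black holes for infinitely many node structures, and left open whether a prescribed one occurs. Ruan [10] obtained SU(3) black holes with prescribed node numbers when the horizon radius is not too small. Oliynyk and Künzle gave local solutions [11] and the asymptotics of global solutions [12] for general gauge groups. For an SO(5) model, Bartnik, Fisher and Oliynyk [13] conjectured that a globally regular solution exists for every pair of node numbers. The existence theorems of [14] require a negative cosmological constant. We know of no earlier existence proof for asymptotically flat, globally regular solutions beyond those obtained from SU(2) solutions by embedding and scaling.

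Here we prove existence for all node structures, without restriction on the rank or the horizon radius. This covers the regular, neutral, charged and extremal solutions of [8], answers the question of [9], and proves the conjecture of [13]. We then determine the limits of the sequences. No numerical input is used.

The variables we use, and the role of oscillations about a vanishing gauge field function, come from [4]. Shooting combined with degree theory is also an established method, see e.g. [15]. The obstacle at higher rank is that a trial solution may become singular before all its nodes can be counted. We avoid this with an auxiliary system whose solutions are global. An oscillation estimate then shows that the auxiliary solutions with the desired nodes solve the true equations.

Section II gives the equations and boundary conditions. Section III introduces the auxiliary system and the estimates. We construct the black holes in section IV and the globally regular and extremal solutions in section V. Section VI treats the limiting solutions, and section VII contains the conclusions.

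## II. SU(N) Einstein-Yang-Mills Equations of Motion

### A. Static spherically symmetric ansätze

We use the action and the dimensionless radius $x$ and mass function $\mu$ of [8]. The metric is

$$ds^2=-{\cal A}^2{\cal N}dt^2+{\cal N}^{-1}dx^2+x^2d\Omega^2,\qquad {\cal N}=1-\frac{2\mu}{x}.$$

The gauge field $2eA_\nu dx^\nu$ is tridiagonal [5]. Its diagonal entries are $(N+1-2j)\cos\theta\,d\phi$, and its off-diagonal entries are $\omega_j(x)(\pm i\,d\theta+\sin\theta\,d\phi)$.

### B. Field equations

With $\omega=(\omega_1,\dots,\omega_\ell)$ the field equations are

$$\mu'={\cal N}|\omega'|^2+\frac{W}{x^2},\qquad \frac{{\cal A}'}{\cal A}=\frac{2|\omega'|^2}{x},\qquad x^2{\cal N}\omega_j''+2\Big(\mu-\frac Wx\Big)\omega_j'+F_j\omega_j=0, \tag{1}$$

where

$$F_j=1-\frac12\sum_kC_{jk}\omega_k^2,\qquad W=\frac{P^2}{2}+V,\qquad V=\frac14\sum_{j,k}C_{jk}(\omega_j^2-\gamma_j)(\omega_k^2-\gamma_k), \tag{2}$$

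and $\sum_kC_{jk}\gamma_k=2$. Note that $\partial_jW=-2F_j\omega_j$. For neutral SU(N) fields, $\ell=N-1$, $P=0$, $C$ is the Cartan matrix, and $\gamma_j=j(N-j)$.

We allow **any $P\ge0$ and any symmetric positive definite $C$ with $C_{jk}\le0$ for $j\neq k$**. The inverse of such a matrix has non-negative entries, so $\gamma_j>0$. This class includes the following cases.

- The principal ansatz for a compact semisimple group, eqs. (4.1)-(4.6) of [11]. Here $\omega_j=w_j/|\alpha_j|$ and $C_{jk}=2(\alpha_j,\alpha_k)$, with simple roots $\alpha_j$.
- The reduced SO(5) equations (4.2)-(4.4) of [13]. Here $\omega=(u,v)/\sqrt2$ and $C={\rm diag}(4,4)$.
- SU(4) fields with $\omega_1=\omega_3$. In the variables $(\sqrt2\,\omega_1,\omega_2)$ one has $C=\left(\begin{smallmatrix}1&-1\\-1&2\end{smallmatrix}\right)$.

### C. Charged sectors

Setting $\omega_j\equiv0$ for $j$ in a set $J$ gives a *reduced system* of the same form. Its matrix is the principal submatrix on the remaining indices. It has its own constants $\gamma_k^J$ and the charge

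$$P_J^2=2W(0)-\sum_{k\notin J}\gamma^J_k. \tag{3}$$

For SU(N), the set $J$ cuts the gauge field into blocks of sizes $N_a$, and $P_J^2=\frac16(N^3-\sum_aN_a^3)$. For SU(4) this gives the values $6,8,9,10$ of [8].

The function $W$ has finitely many critical points. A critical point whose vanishing components form the set $J$ has $\omega_k^2=\gamma_k^J$ for $k\notin J$, and $2W=P_J^2$. We call the critical points with $J=\emptyset$ *vacua*. They are the zeros of $V$.

### D. Boundary conditions

By a *solution* we mean a solution of (1) on $(x_{\rm H},\infty)$ with ${\cal N}>0$ and the following boundary behaviour. At infinity,

$$\omega=\omega^\infty+O(x^{-1}),\qquad \omega'=O(x^{-2}),\qquad \mu\to\mu(\infty)<\infty,\qquad{\cal A}\to1, \tag{4}$$

where $\omega^\infty$ is a vacuum. Then $2x(\mu(\infty)-\mu)\to P^2$, so $P$ is the norm of the magnetic charge.

At the inner end ${\cal A}$ has a positive limit, and one of three conditions holds, with $\omega^0$ a vacuum.

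- **(H)** Regular horizon, $x_{\rm H}>P$: $\mu$ and $\omega$ are $C^1$ up to $x_{\rm H}$, and ${\cal N}(x_{\rm H})=0<{\cal N}'(x_{\rm H})$.
- **(E)** Extremal horizon, $x_{\rm H}=P>0$: $\omega=\omega^0+O(x-P)$, $\omega'=O(1)$, and ${\cal N}=(1-P/x)^2+O((x-P)^3)$.
- **(R)** Regular origin, $x_{\rm H}=P=0$: $\omega=\omega^0+O(x^2)$, $\omega'=O(x)$, and $\mu=O(x^3)$.

At a horizon, ${\cal N}'\ge0$ forces $x_{\rm H}^2\ge2W\ge P^2$, so smaller radii are impossible. The node number $n_j$ is the number of zeros of $\omega_j$. These zeros are simple, because $\omega_j\not\equiv0$ satisfies a linear equation.

## III. General Properties of the Solutions

### A. Autonomous form of the equations

Following [4], put $\Psi=\sqrt{\cal N}$ and define $\tau$ by $\dot x=x\Psi$, where the dot is $d/d\tau$. Define $E,\kappa,\sigma,D$ by

$$E=|\dot\omega|^2-W,\qquad 2\kappa\Psi=1+\Psi^2+\frac{2E}{x^2},\qquad\sigma=\kappa+\Psi,\qquad D=\kappa-2\Psi. \tag{5}$$

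Then (1) becomes

$$\dot x=x\Psi,\qquad\dot\sigma=1-\sigma^2+3\kappa\Psi,\qquad\dot\Psi=1-\kappa\Psi-\frac{2W}{x^2},\qquad\ddot\omega_j+D\dot\omega_j+F_j\omega_j=0. \tag{6}$$

Conversely, (6) implies $\dot E=-2D|\dot\omega|^2$ and $\dot\Gamma=-2D\Gamma$, where $\Gamma=x^2(2\kappa\Psi-1-\Psi^2)-2E$. Solutions of (6) with $\Gamma=0$ and $\Psi>0$ solve (1). They satisfy

$$\dot\Psi=(\kappa-\Psi)\Psi-\frac{2|\dot\omega|^2}{x^2},\qquad\dot\kappa=1-\kappa^2+\frac{2|\dot\omega|^2}{x^2},\qquad\mu'=\frac{|\dot\omega|^2+W}{x^2}. \tag{7}$$

In case (H) the horizon lies at a finite $\tau_{\rm H}$. Take $\tau_{\rm H}=0$. Then $\dot\Psi=x{\cal N}'/2=b+O(\tau^2)$ with $b>0$, and the first equation of (7) gives $\kappa=1/\tau+O(\tau)$. The data at the horizon are therefore

$$x=x_{\rm H},\qquad\omega=a,\qquad\dot\omega=0,\qquad\Psi=0,\qquad\sigma-1/\tau\to0. \tag{8}$$

These data imply

$$\Psi=b\tau+o(\tau),\qquad\dot\omega_j=-\tfrac12F_j(a)a_j\tau+o(\tau),\qquad b=\tfrac12\big(1-2W(a)/x_{\rm H}^2\big). \tag{9}$$

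In cases (E) and (R), $\tau\to-\infty$ at the inner end, and (5) gives $\kappa\to1$. Since $\dot\kappa\ge1-\kappa^2$ and $\mu\ge0$, every solution has $0<\Psi\le1\le\kappa$.

Let ${\cal B}$ be the box $|\omega_j|\le\sqrt{\gamma_j}$. The first assertion of the following lemma is known [5,11].

**Lemma 1.** *Let a solution of (1) with ${\cal N}>0$ tend to a vacuum at infinity. Suppose it begins at a regular horizon or tends to a vacuum at its inner end. Then $\omega\in{\cal B}$. If it has no nodes, $\omega$ is constant.*

*Proof.* Put $u_j=|\omega_j|/\sqrt{\gamma_j}$. If $\lambda=\sup_{j,\tau}u_j>1$, the supremum is attained by some $u_j$, possibly at the horizon. There $\dot\omega_j=0$ and $F_j\le1-\lambda^2<0$. By (6) or (9) this point is a strict minimum of $u_j$, a contradiction.

If there are no nodes and $\lambda=\inf_{j,\tau} u_j<1$, the infimum is attained and positive. There $F_j\ge1-\lambda^2>0$, which gives the opposite contradiction. ∎

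### B. The auxiliary system

Define

$$p=\max\{0,\min(\Psi,1,\sigma/2)\},\qquad \hat F_j=1-\tfrac12C_{jj}\min(\omega_j^2,2\gamma_j)-\tfrac12\sum_{k\ne j}C_{jk}\min(\omega_k^2,\gamma_k).$$

The function $\hat F_j$ is bounded and Lipschitz. It equals $F_j$ on ${\cal B}$, is negative where $\omega_j^2>\gamma_j$, and satisfies $\hat F_j\ge1-\frac12C_{jj}\omega_j^2$. With $D=\sigma-3p$, the auxiliary system is

$$\begin{aligned}\dot x&=xp,&\dot\sigma&=1-\sigma^2+3p(\sigma-p),\\ \dot\Psi&=1-(\sigma-p)\Psi-2W/x^2,\qquad&0&=\ddot\omega_j+D\dot\omega_j+\hat F_j\omega_j.\end{aligned}\tag{10}$$

It agrees with (6) when $\omega\in{\cal B}$ and $0\le\Psi\le1\le\kappa$.

We solve (10) with the data (8) for any $x_{\rm H}>0$ and any $a\in\mathbb R^\ell$. Write $\omega_j=a_jv_j$, where $v_j$ solves the last equation of (10) with $v_j(0)=1$ and $\dot v_j(0)=0$. With $s=\sigma-1/\tau$, the singular equations read

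$$\begin{aligned}(\tau\Psi)^{\displaystyle\cdot}&=\tau\,[1-(s-p)\Psi-2W/x^2],\\ (\tau\dot v_j)^{\displaystyle\cdot}&=-\tau\,[(s-3p)\dot v_j+\hat F_jv_j],\\ (\tau^2s)^{\displaystyle\cdot}&=3\tau p+\tau^2[1-s^2+3p(s-p)].\end{aligned}$$

Integrate these on a short interval $[0,\tau_*]$, where $p=\max(\Psi,0)$. Use the supremum norm on $(x,\Psi,v,\dot v,s/3)$. The resulting map is a contraction on a small ball, with constant $\frac12+O(\tau_*)$. This gives a unique local solution, depending continuously on $(x_{\rm H},a)$.

We have $\dot\sigma\ge1-\sigma^2$ for $\sigma\ge0$, and $3p(\sigma-p)\le\frac34\sigma^2$ gives $\dot\sigma\le1-\sigma^2/4$. Together with $p\le\min(1,\sigma/2)$ this yields

$$1\le\sigma\le2\coth\frac{\tau-\tau_{\rm H}}2,\qquad D\ge-1. \tag{11}$$

The equations for $x$, $v_j$ and $\Psi$ are linear in these variables, with bounded coefficients for $\tau\ge\tau_*$. Hence the solution exists for all $\tau>0$.

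An *orbit* is a solution of (10) with $\omega\in{\cal B}$ of one of two kinds:

- a *horizon orbit* has data (8) and is defined on $[\tau_{\rm H},T]$ or $[\tau_{\rm H},\infty)$;
- an *entire orbit* is defined on $\mathbb R$ and has $\Gamma=0$ and $0<\Psi\le1\le\kappa$.

For entire orbits (11) holds with $\tau_{\rm H}=-\infty$, so $\sigma\le2$. By Lemma 1 every solution is an orbit.

We write $x_0=\inf x$ and fix a number $\bar x\ge1$ bounding $x_0$ for all orbits considered. The letter $K$ denotes positive constants that depend only on $C$, $P$ and $\bar x$.

**Lemma 2.** *Along a solution of (10) satisfying (11), let $v\not\equiv0$ solve $\ddot v+D\dot v+\hat F_jv=0$. Then $v$ has a zero in every interval of length $61$ on which $C_{jj}\omega_j^2\le1$. Distinct zeros of $v$ are at least $1/K$ apart.*

*Proof.* Where $v\neq0$, the function $y=-\dot v/v$ obeys $\dot y=y^2-Dy+\hat F_j$. For $z=y-\sigma/2$, the equation for $\sigma$ gives

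$$\dot z=\big(z+\tfrac32p\big)^2+\hat F_j-\tfrac12+\tfrac14\sigma^2-\tfrac34p^2.$$

On the interval in question $\hat F_j\ge\frac12$. Also $\frac14\sigma^2-\frac34p^2\ge\frac1{16}\sigma^2\ge\frac1{16}$. Therefore

$$\dot z\ge\max\big(|z|-\tfrac32,0\big)^2+\tfrac1{16},$$

and $z$ can stay finite for a time of at most $48+4\pi<61$.

Between two zeros of $v$, the function $y$ passes from $0$ to $+\infty$. While $y\ge0$ we have $\dot y\le y^2+y+K$, so this takes a time of at least $1/K$. ∎

**Lemma 3.** *Put $Z=x^2+2E$. If a solution of (10) in ${\cal B}$ with $\sigma\ge1$ has $\Psi\le0$ and $Z\le0$ at some time, both inequalities persist. We then call it frozen, since $x$ stays constant.*

*A horizon orbit with $b\le0$ is frozen from the start. One with $b>0$ solves (1), with $\Psi<1\le\kappa$, up to the first zero of $\Psi$, if there is one. At that zero it freezes.*

*Proof.* In ${\cal B}$ we have

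$$\dot Z=-4(\sigma-3p)|\dot\omega|^2+2x^2p\le(12|\dot\omega|^2+2x^2)\,\Psi_+,\qquad\dot\Psi\le Z/x^2-(\sigma-p)\Psi.$$

Since $\sigma-p>0$, Gronwall's inequality for the sum $Z_++\Psi_+$ of the positive parts proves persistence. At the horizon $Z=2bx_{\rm H}^2$, which settles the case $b\le0$.

If $b>0$, then (6) holds initially. Since $\Gamma$ is bounded and $D=1/\tau+O(1)$, the equation $\dot\Gamma=-2D\Gamma$ forces $\Gamma=0$. As long as (1) holds, $\mu\ge x_{\rm H}/2$ gives $\Psi<1$, and (7) gives $\kappa\ge1$. Thus $\Psi<\min(1,\sigma/2)$, and $p=\Psi$ until $\Psi$ vanishes. There $\Gamma=0$ means $Z=0$. ∎

### C. Bounds and limits

**Lemma 4.** *On every orbit $|\dot\omega|\le K$, and $|\ddot\omega|\le K$ for $\tau\ge\tau_{\rm H}+1$. There is a radius $R\ge3\bar x$ such that for $x\ge R$*

$$\Psi\ge\tfrac12,\qquad D\le-\tfrac12,\qquad|\Psi-1|+|D+1|\le K/x,\qquad\mu'\le K/x^2. \tag{12}$$

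*Proof.* By (11), $|\dot\omega_j|$ grows at a rate of at most $|\dot\omega_j|+K$. It vanishes at a horizon. By the mean value theorem it is at most $2\sqrt{\gamma_j}$ somewhere in each unit interval. This bounds $\dot\omega$, and then (10) and (11) bound $\ddot\omega$.

An orbit that reaches $x>\bar x$ has not frozen before. By (7), $\mu'\le K/x^2$, so $\mu\le\bar x/2+K$. Hence $\Psi=1+O(1/x)$, and (5) gives $\kappa=1+O(1/x)$. ∎

**Lemma 5.** *Consider an orbit as $\tau\to\infty$, or an entire orbit with $x_0>0$ as $\tau\to-\infty$.*

*(i) We have $\dot\omega\to0$, and $\omega$ tends to a critical point $\omega^c$ of $W$.*

*(ii) If $x\to x_c<\infty$, then $p\to0$, $\sigma\to1$ and $2W(\omega^c)\ge x_c^2$. Equality holds if the orbit is not frozen.*

*(iii) If the orbit is a locally uniform limit of orbits on which $\omega_j$ has a bounded number of zeros, then $\omega^c_j\ne0$.*

*Proof.* If $x\to\infty$, then $D\to-1$ by (12). If $x\to x_c$, then $p$ is integrable and uniformly continuous at that end, so $p\to0$. The bounded function $\sigma\ge1$ then solves $\dot\sigma=1-\sigma^2+o(1)$. At either end this forces $\sigma\to1$, and so $D\to1$.

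In both cases $\dot E=-2D|\dot\omega|^2$ and the boundedness of $E$ make $|\dot\omega|^2$ integrable. Since $\ddot\omega$ is bounded, $\dot\omega\to0$. Integrating $\ddot\omega+D\dot\omega=\frac12\nabla W$ over unit intervals gives $\nabla W\to0$. The critical set is finite, so (i) follows.

For (ii), we have $Z\le0$ on a frozen orbit. Otherwise (5) gives $Z\to0$.

If $\omega_j^c=0$, the approximating orbits satisfy $C_{jj}\omega_j^2\le1$ on arbitrarily long intervals. Lemma 2 then gives arbitrarily many zeros, which proves (iii). ∎

The next lemma prevents nodes from escaping through either end.

**Lemma 6.** *There are constants $\delta,\epsilon>0$ with the following properties.*

*(i) On unfrozen orbits defined up to $\tau=\infty$ with $x_0\ge P$, we have $\Psi\le1-P/x$. Moreover $V\to0$ as $x\to P$, uniformly over all such orbits, and there are no nodes where $x\le P+\delta$.*

*(ii) Let an orbit be defined up to $T\le\infty$, with $\dot\omega(T)=0$ if $T<\infty$. If $x\ge R$ and $V\le\epsilon$ at $\tau_1$, there are no nodes for $\tau\ge\tau_1$.*

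*Proof.* Let $V_0>0$ be the minimum of $V$ on the coordinate hyperplanes.

(i) We have $\mu\to x_0/2$ as $x\to x_0$. For entire orbits this follows from Lemma 5 if $x_0>0$, and from $0\le\mu\le x/2$ if $x_0=0$. Integrating $\mu'\ge P^2/2x^2$ gives $2\mu\ge2P-P^2/x$, that is, $\Psi\le1-P/x$. Consequently

$$0\le(x-P)^{\displaystyle\cdot}\le x-P,\qquad 0\le x^2\Psi\le x^2-P^2. \tag{13}$$

By (6), $(x^2\Psi)^{\displaystyle\cdot}=x^2-P^2-2V-Dx^2\Psi$. With $D\ge-1$ we obtain

$$2\int_\tau^{\tau+1}V\,d\tau\le3\big(x(\tau+1)^2-P^2\big).$$

By (13) the right side is small when $x(\tau)-P$ is small. Since $|\dot V|\le K$, the value $V(\tau)$ is then small too. Choose $\delta<R-P$ so that $V<V_0$ for $x\le P+\delta$.

(ii) Put $h=|\dot\omega|^2-V$. By (12), $\dot h\ge|\dot\omega|^2$. Also $h(\tau_1)\ge-\epsilon$ and $h(T)\le0$, where Lemma 5 is used if $T=\infty$. Hence $h\ge-\epsilon$ and $\int_{\tau_1}^T|\dot\omega|^2\le\epsilon$.

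At a node we would have $|\dot\omega|^2\ge V_0-\epsilon$. Afterwards $|\dot\omega|$ must fall to zero at a rate of at most $K$. This contributes at least $(V_0-\epsilon)^{3/2}/3K$ to the integral, which is impossible for small $\epsilon$. ∎

### D. Behaviour near a vacuum

We use Levinson's theorem [17] in the following form. Let $L$ be a constant diagonalizable matrix with real eigenvalues, and let $B$ be integrable on a half-line. Then $\dot Y=(L+B)Y$ has a fundamental system $e^{\lambda\tau}(\zeta+o(1))$, where $\zeta$ runs through an eigenbasis of $L$ and $\lambda$ is the eigenvalue of $\zeta$.

**Lemma 7.** *(i) An orbit with $x\to\infty$ on which $\omega$ tends to a vacuum satisfies (4), after ${\cal A}$ is normalized.*

*(ii) An entire orbit with $x_0=P$ satisfies (R) if $P=0$ and (E) if $P>0$.*

*Proof.* In (ii), $\omega$ tends to a vacuum by Lemma 6(i). In both parts call the vacuum $\omega^*$, and change signs so that $\omega_j^*=\sqrt{\gamma_j}$. For $\eta=\omega-\omega^*$,

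$$\ddot\eta+D\dot\eta=\big(M+O(|\eta|)\big)\eta,\qquad M_{jk}=\omega^*_jC_{jk}\omega^*_k. \tag{14}$$

Since $M\omega^*=2\omega^*$,

$$\eta\cdot M\eta-2|\eta|^2=\sum_{j<k}|M_{jk}|\,\omega_j^*\omega_k^*\Big(\frac{\eta_j}{\omega_j^*}-\frac{\eta_k}{\omega_k^*}\Big)^2\ge0.$$

So all eigenvalues $m$ of $M$ are at least $2$. Near the end, $f=|\eta|$ therefore satisfies $\ddot f+D\dot f\ge\frac32f$ wherever it is positive. By the maximum principle, $f=O(\chi)$ for any positive $\chi$ with $\ddot\chi+D\dot\chi\le\frac32\chi$.

(i) Take $\chi=e^{-\tau/2}$, which is allowed since $D\ge-1$. Then $\eta$ is integrable, and so is $D+1$ by (12). The exponents of (14) solve $\lambda^2-\lambda=m$, so the negative ones are at most $-1$. Levinson's theorem gives $\eta,\dot\eta=O(e^{-\tau})$. By (12), $\ln x-\tau$ converges, and (4) follows.

(ii) Take $\chi=xe^{\tau/8}$. From (6), $\ddot x+D\dot x=x(1-\Psi^2-2W/x^2)\le x$. Since $\kappa\le2$,

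$$\ddot\chi+D\dot\chi\le\big(1+\tfrac18\kappa+\tfrac1{64}\big)\chi\le\tfrac32\chi.$$

Thus $\eta=O(\chi)$. Applying (14) on unit intervals, as in Lemma 4, gives $\dot\eta=O(\chi)$.

Let $P=0$. By (7), $\mu'=O(e^{\tau/4})$, and so $\mu/x=O(e^{\tau/4})$. By (5), $\Psi-1$ and $D+1$ are $O(e^{\tau/4})$, and $\ln x-\tau$ converges. The positive roots of $\lambda^2-\lambda=m$ are at least $2$. Levinson's theorem gives $\eta,\dot\eta=O(x^2)$, which implies (R).

Let $P>0$. Then $\Psi=(\ln x)^{\displaystyle\cdot}$ is integrable at $-\infty$. So is $\sigma-1$, because $0\le\sigma-1\le3\kappa\Psi-\dot\sigma$. Hence $D-1$ is integrable. The positive roots of $\lambda^2+\lambda=m$ are at least $1$, so $\eta,\dot\eta=O(e^\tau)$. By (13), $e^\tau=O(x-P)$. Therefore $\mu'=P^2/2x^2+O((x-P)^2)$ with $\mu(P)=P/2$, which implies (E).

In both cases $|\omega'|^2/x$ is integrable at the inner end, so ${\cal A}$ has a positive limit. ∎

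## IV. Neutral and Charged Black Hole Solutions

**Theorem 1.** *For every $x_{\rm H}>P$ and all non-negative integers $n_1,\dots,n_\ell$, there is a solution with a regular horizon at $x_{\rm H}$ and node structure $(n_1,\dots,n_\ell)$.*

### A. Shooting on a finite interval

Solve (10) with the data (8) for $a$ in the box $\prod_j[0,2\sqrt{\gamma_j}]$. Define continuous angles by

$$v_j=\varrho_j\cos\vartheta_j,\qquad\dot v_j=-\varrho_j\sin\vartheta_j,\qquad\vartheta_j(0)=0.$$

At each zero of $v_j$ we have $\dot\vartheta_j=1$. Thus $\vartheta_j(T)=n_j\pi$ exactly when $\dot v_j(T)=0$ and $v_j$ has $n_j$ zeros in $(0,T)$.

Fix $T>62(1+\max_jn_j)$. The angles $\vartheta_j(T)$ depend continuously on $a$.

- On the face $a_j=0$ we have $\omega_j\equiv0$. By Lemma 2, $v_j$ has more than $n_j$ zeros, so $\vartheta_j(T)>n_j\pi$.
- On the face $a_j=2\sqrt{\gamma_j}$ we have $\hat F_j<0$ initially. Then $v_j$ increases, $\hat F_j$ stays negative, and $\dot v_j$ cannot return to zero. So $\vartheta_j(T)<0$.

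The Poincaré-Miranda theorem [16] states that a continuous map from a box in $\mathbb R^\ell$ to $\mathbb R^\ell$ has a zero if, for each $j$, its $j$-th component has opposite signs on the two $j$-th faces. Hence there is an interior point $a^T$ with $\vartheta_j(T)=n_j\pi$ for all $j$.

The corresponding $\omega^T$ has $\dot\omega^T=0$ at both ends of $[0,T]$. At a maximum of $|\omega_j^T|$ exceeding $\sqrt{\gamma_j}$ we would have $\hat F_j<0$, which is impossible as in Lemma 1. So $\omega^T$ lies in ${\cal B}$ and defines a horizon orbit.

### B. Passage to the infinite interval

Let $T\to\infty$ along a sequence for which $a^T\to a$. The orbits converge in $C^1$ on compact sets to the orbit with data $a$, defined on $[0,\infty)$. By Lemma 5(i) and (iii), its $\omega$ tends to a critical point with no vanishing component, that is, to a vacuum.

If $x$ were bounded, Lemma 5(ii) would give $P^2=2W(\omega^c)\ge x_{\rm H}^2$, contrary to $x_{\rm H}>P$. Hence $x\to\infty$ and the orbit never freezes. By Lemma 3, $b>0$ and (1) holds throughout. By (9), $\omega'=\dot\omega/(x\Psi)$ has a limit at the horizon, and ${\cal N}'(x_{\rm H})=2b/x_{\rm H}>0$. This is (H). Lemma 7 gives (4).

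It remains to count the nodes. Choose $\tau_1$ with $x(\tau_1)>R$ and $V(\tau_1)<\epsilon$. For large $T$ the same inequalities hold for $\omega^T$. By Lemma 6(ii), neither $\omega^T$ nor $\omega$ has nodes for $\tau\ge\tau_1$. On $[0,\tau_1]$ the zeros of $\omega_j$ are simple, and $a_j\neq0$ since $\omega_j\not\equiv0$. So $C^1$ convergence preserves their number. This proves Theorem 1. ∎

For the semisimple gauge groups, Theorem 6 of [11] gives a solution analytic at the horizon for any $a$ with $2W(a)<x_{\rm H}^2$. By uniqueness for the data (8), our solution coincides with it.

## V. Globally Regular and Extremal Solutions

**Theorem 2.** *For all non-negative integers $n_1,\dots,n_\ell$, there is a solution with $x_{\rm H}=P$ and node structure $(n_1,\dots,n_\ell)$. It is globally regular if $P=0$ and an extremal black hole if $P>0$.*

### A. Compactness

From now on we fix the origin of $\tau$ by $x(0)=R$. Since $\dot x\le x$ and $R\ge3\bar x$, we have $\tau_{\rm H}<-1$.

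**Lemma 8.** *Any sequence of solutions with $x_{\rm H}\le\bar x$ has a subsequence converging, in $C^1$ on compact $\tau$-intervals, to an unfrozen orbit that satisfies (12) and has $x\to\infty$. The limit is a horizon orbit if $\tau_{\rm H}$ stays bounded, and an entire orbit if $\tau_{\rm H}\to-\infty$ or $\tau_{\rm H}=-\infty$.*

*Proof.* If $\tau_{\rm H}$ is bounded, then $x_{\rm H}\ge Re^{\tau_{\rm H}}$ is bounded away from zero. We pass to convergent $\tau_{\rm H}$, $x_{\rm H}$ and $a$, and use continuous dependence.

Otherwise we pass to convergent data at $\tau=0$. The bounds (11), Lemma 4 and $Re^{-|\tau|}\le x\le Re^{|\tau|}$ give a limit on $\mathbb R$ with $\Gamma=0$ and $0\le\Psi\le1\le\kappa$.

In both cases the limit inherits (12), so $\Psi\ge\frac12$ for $\tau\ge0$. By Lemma 3, $\Psi$ cannot vanish at an earlier interior point. ∎

### B. The limit $x_{\rm H}\to P$

Take black holes from Theorem 1 with the given node structure and $x_{\rm H}\downarrow P$. By (13), $R-P\le(x_{\rm H}-P)e^{-\tau_{\rm H}}$, so $\tau_{\rm H}\to-\infty$. Lemma 8 yields an entire orbit with $x_0\ge P$.

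Suppose $x_0>P$. By Lemma 5(iii), $\omega$ tends to a vacuum as $\tau\to-\infty$. Lemma 5(ii) then gives $x_0^2=P^2$, a contradiction. Hence $x_0=P$. At $+\infty$ the limit is also a vacuum, by Lemma 5(iii). Lemma 7 now gives all the boundary conditions.

Choose $\tau_1<0<\tau_2$ with $x(\tau_1)<P+\delta$ and $V(\tau_2)<\epsilon$. By Lemma 6, all nodes of the limit, and of all late members of the sequence, lie in $(\tau_1,\tau_2)$. They are simple, so their numbers agree. This proves Theorem 2. ∎

### C. Analyticity at the origin

For the semisimple gauge groups, the regular solutions are analytic in $x$ at the origin. In this case $M$ has an eigenbasis $e_j$ with eigenvalues $k_j(k_j+1)$, where the $k_j$ are positive integers. Theorem 4 of [11] gives, for every $\beta\in\mathbb R^\ell$, an analytic local solution

$$\omega^\beta=\omega^0+\sum_je_jx^{k_j+1}\big(\beta_j+o(1)\big),\qquad\mu=O(x^3). \tag{15}$$

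We show that our solution is one of these.

For $Y=(\mu/x,\eta/x,\eta')$, eq. (1) has the form $xY'=LY+O(|Y|^2)$ with an analytic right side. The matrix $L$ is diagonalizable, with eigenvalues $-1$, $k_j$ and $-k_j-1$. Under (R) we have $Y=O(x)$. Apply Levinson's theorem in $\ln x$ to the difference of two such solutions. Either they coincide, or their gauge field functions differ by $x^{k+1}(\zeta+o(1))$, where $\zeta\ne0$ and $M\zeta=k(k+1)\zeta$.

Suppose $\omega\ne\omega^\beta$ for all $\beta$. Choose $\beta$ so that the exponent $k$ of $\omega-\omega^\beta$ is maximal, and write its coefficient as $\zeta=\sum_jd_je_j$. The same alternative, together with (15), shows that $\omega^{\beta+d}-\omega^\beta=x^{k+1}(\zeta+o(1))$. So $\omega-\omega^{\beta+d}$ has a larger exponent, a contradiction.

## VI. Sequences and Their Limiting Solutions

### A. Exponential decay with the node number

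In this section $x_{\rm H}\ge P$ is fixed, and constants may depend on it. The results apply to all solutions, and not only to those constructed above.

**Lemma 9.** *Every solution satisfies $|\omega_j(R)|+|\omega_j'(R)|\le Ke^{-n_j/K}$.*

*Proof.* In case (H) let $\tau_1=\tau_{\rm H}+1$. In cases (E) and (R) let $\tau_1$ be the time at which $x=P+\delta$. By Lemmas 2 and 6, at most $K$ nodes precede $\tau_1$.

On $[\tau_1,0]$ the function $\sigma$ is bounded, and $\int\Psi\,d\tau=\ln(R/x(\tau_1))\le K$. We also have $0\le\sigma-1\le3\kappa\Psi-\dot\sigma$ and, by (7), $2|\dot\omega|^2\le R^2\big((\kappa-\Psi)\Psi-\dot\Psi\big)$. On $[0,\infty)$ we use (12) and $\dot E\ge|\dot\omega|^2$. Together these give

$$\int_{\tau_1}^0\big(|D-1|+|\dot\omega|^2\big)d\tau+\int_0^\infty\big(|D+1|+|\dot\omega|^2\big)d\tau\le K. \tag{16}$$

On either interval put $t=|\tau|$ and $w=\omega_j$. Then

$$w_{tt}-(1+g)w_t+F_jw=0,\qquad\int|g|\,dt\le K.$$

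Let $\rho^2=w^2+w_t^2$ and $\rho_*=C_{jj}^{-1/2}$. Where $\rho\le\rho_*$ we have $F_j\ge\frac12$, so $H=w_t^2-ww_t+F_jw^2$ is comparable to $\rho^2$. Differentiation gives

$$H_t=H+g\,w_t(2w_t-w)+(F_j)_t\,w^2.$$

Since $|(F_j)_t|\le K|\dot\omega|$, it follows that $(\ln H)_t\ge\frac12-K|g|-K|\dot\omega|^2$. By (16),

$$\rho(t_2)\ge K^{-1}e^{(t_2-t_1)/4}\rho(t_1)\qquad\text{whenever }\rho\le\rho_*\text{ on }[t_1,t_2]. \tag{17}$$

So within a time $K+4\max(0,-\ln\rho(0))$, either $\rho$ reaches $\rho_*$ or the interval ends. By Lemma 2, the number of nodes up to that time is at most $K+K\max(0,-\ln\rho(0))$.

After that time, (17) gives $\rho\ge1/K$. Each further node has $|w_t|\ge1/K$. Since $w_{tt}$ is bounded and the nodes are separated, (16) allows at most $K$ of them.

Altogether $n_j\le K+K\max(0,-\ln\rho(0))$. As $\rho$ is bounded and $\Psi(0)\ge\frac12$, the lemma follows. ∎

### B. The limiting solutions

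**Theorem 3.** *Consider a sequence of solutions with fixed $x_{\rm H}\ge P$. Suppose that $n_j\to\infty$ for $j$ in a non-empty set $J$, at arbitrary relative rates, and that $n_k$ is fixed for $k\notin J$. Put $x_*=\max(x_{\rm H},P_J)$.*

*Then a subsequence converges, locally uniformly on $x>x_*$, to a black hole solution of the reduced system, with charge $P_J$ and horizon radius $x_*$. The masses converge as well. The limit is extremal exactly when $x_{\rm H}\le P_J$. It has $\omega_j\equiv0$ for $j\in J$, and $\omega_k$ has at most $n_k$ nodes for $k\notin J$.*

*If all the fixed $n_k$ vanish, the limit is the embedded Reissner-Nordström solution, and along the whole sequence*

$$\mu(\infty)\longrightarrow\frac12\Big(x_*+\frac{P_J^2}{x_*}\Big). \tag{18}$$

*Proof.* Take a limit orbit from Lemma 8. By Lemma 9, $\omega_j=\dot\omega_j=0$ at $\tau=0$ for $j\in J$, so these functions vanish identically. By Lemma 5(iii), the other functions have non-zero limits at infinity. Thus $\omega$ tends to a vacuum of the reduced system. Simple zeros persist under $C^1$ approximation, so $\omega_k$ has at most $n_k$ nodes.

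Suppose the limit is a horizon orbit. It is unfrozen, so $b>0$ and $x_{\rm H}^2>2W(a)\ge P_J^2$. It satisfies (H) with horizon radius $x_{\rm H}=x_*$.

Suppose the limit is entire. Then $x_0\ge x_{\rm H}\ge P$. If $x_0=0$, Lemma 6(i) would give $V\to0$, which is impossible because $\omega_j\equiv0$ for $j\in J$. So $x_0>0$. By Lemma 5, $\omega$ tends at $-\infty$ to a critical point whose vanishing components are exactly those in $J$, and $x_0=P_J$. Thus $x_{\rm H}\le P_J=x_*$.

In both cases Lemma 1 shows that the limit is an orbit of the reduced system. Lemma 7, applied to that system, gives (4) and, in the entire case, (E).

Since $\Psi>0$ on the limit, convergence in $\tau$ gives locally uniform convergence in $x>x_*$. By Lemma 4, $\mu(\infty)-\mu(x)\le K/x$ and $|\ln{\cal A}(x)|\le K/x^2$ for $x\ge R$, uniformly along the sequence. So the masses and the functions ${\cal A}$ converge too.

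If all the fixed $n_k$ vanish, the limit has constant $\omega$ by Lemma 1. Then $\mu'=P_J^2/2x^2$ and $\mu(x_*)=x_*/2$. Every subsequence has a further subsequence with this limiting metric, which proves (18). ∎

### C. The SU(4) sequences

By Theorems 1 and 2, each node structure in the classification of [8] is realized for every admissible horizon radius. Applied to the last example of section II.B, they also give solutions with $\omega_1=\omega_3$ for every structure $(n,j,n)$ and every $x_{\rm H}\ge0$.

For the globally regular sequences, (18) gives the following limiting masses.

| Node structure | $(n,0,0)$ | $(0,n,0)$ | $(n,n,0)$ and $(n,0,n)$ | $(n,n,n)$ |
|---|---|---|---|---|
| $\lim\mu(\infty)$ | $\sqrt6$ | $\sqrt8$ | $3$ | $\sqrt{10}$ |

For charged sequences with $x_{\rm H}=\sqrt{10}$, $P_J=3$ and a nodeless remaining function, it gives $19/(2\sqrt{10})\approx3.00416$. These are the limiting values reported in [8]. They hold on every branch of solutions with the given node structure.

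## VII. Conclusions

We have proved that the static, spherically symmetric, purely magnetic EYM equations have solutions with any prescribed node structure. This holds for SU(N) and for the principal ansatz of every compact semisimple group. It covers globally regular solutions, neutral black holes of any horizon radius, and charged black holes down to and including the extremal radius. Whenever two node numbers of a neutral SU(N) solution differ, it is not a scaled SU(2) solution.

When a set $J$ of node numbers diverges, the corresponding gauge field functions vanish exponentially fast in the sense of Lemma 9. The limiting solutions carry the charge $P_J$ and have horizon radius $\max(x_{\rm H},P_J)$.

Several observations of [8] remain unproved. We show that the fixed node numbers cannot increase in the limit, but not that they are preserved. We prove convergence of the masses, but not its exponential rate. Our argument gives at least one solution for each node structure and does not describe the bifurcations between several such solutions. The extension to the theory with a dilaton is also open.
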